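\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\title{Beyond the $p$-sphere: the sharp distance between\\ microcanonical marginals and power laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\vskip 1mm
\noindent The marginals of the uniform law on a $p$-sphere are Tsallis power laws. We determine how much of this survives for a general additive energy with heat capacity $c(T)$ per particle. The law of $k$ out of $n$ particles lies within $O((k/n)^{3/2}(n-k)^{-1/2})$, in total variation, of an explicit power law whose index is that of the $p$-sphere with $p=1/c$. The Boltzmann--Gibbs law is accurate only to order $k/n$. We also find the exact order of the distance to the whole Tsallis family, for every $k$ and all large $n-k$, and its asymptotic constant when $k\to\infty$. Both are fixed by the first non-vanishing derivative of $c$. Finally, we obtain the corresponding asymptotics for the surface measure on the $p$-sphere, and remove the $n^{-1/2}$ term from a bound of Naor and Romik.

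\vskip 2mm
\noindent PACS: 05.20.Gg, 02.50.Cw

\noindent KEYWORDS: Power laws, microcanonical ensemble, Orlicz balls, total variation

\section{Introduction}

An isolated system is described by the uniform law on its energy shell, and a small part of it by the Boltzmann--Gibbs (BG) law. Vignat and Plastino \cite{VP} pointed out that, for the energy $\sum_{i\le n}|x_i|^p$, a power law stands between the two. The first $k$ coordinates of a uniform point on the unit $p$-sphere have density proportional to $(1-\sum_{i\le k}|x_i|^p)_+^{(n-k)/p-1}$. This is a Tsallis distribution \cite{Tsallis} with index
\begin{equation}\label{qVP}
q=\frac{n-k}{n-k-p}.
\end{equation}

Two lines of work bear on other energies. In the first, power laws are derived exactly from a finite bath of \emph{constant} heat capacity \cite{PP,Almeida,Campisi}. Recent contributions relate $q$ to the heat capacity through superstatistics \cite{Suyari}, and single out power-law densities of states by a heat-exchange criterion \cite{Ding}.

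The second line allows general energies and compares the marginal with the BG law. Diaconis and Freedman \cite{DF87,DF88} showed, under regularity conditions, that the $L^1$ distance is asymptotic to $\sqrt{2/(\pi e)}\,k/n$ when $1\ll k\ll n$, and that it does not tend to zero when $k$ is proportional to $n$. Rachev and R\"uschendorf \cite{RR} obtained the same constant for $p$-spheres, and Johnston and Prochno \cite{JP} proved the rate $k/n$ for generalized Orlicz balls. Asmussen and Glynn \cite{AG} computed correction terms for fixed $k$. Broniatowski and Caron \cite{BC} reached large $k$ by using products of adaptively tilted densities.

Our aim is to find the distance from the marginal to the \emph{Tsallis family}, with no assumption on the heat capacity. Theorem \ref{thm:explicit} extends (\ref{qVP}) to general energies. Its error is smaller than the BG rate by the factor $\sqrt{k/(n(n-k))}$, and it tends to zero whenever $n-k\to\infty$. Theorem \ref{thm:sharp}, the main result, gives matching upper and lower bounds for the best power law, together with the asymptotic constant. Theorem \ref{thm:surface} treats the surface measure on the $p$-sphere. To our knowledge these three results are new. The use of local limit expansions for marginals goes back to Khinchin \cite{Khinchin} and to \cite{DF88}.

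\section{Physical motivation}

\subsection{The $p$-sphere as a finite bath}

Set $k_B=1$, and regard the $N=n-k$ unobserved coordinates as a bath. For the energy $\sum|x_i|^p$ their density of states is proportional to $E^{N/p-1}$, which is the origin of (\ref{qVP}). Equivalently, in the canonical ensemble at temperature $T$, the energy of one coordinate has a gamma law with shape $1/p$ and scale $T$. The shape $1/p$ is the heat capacity per coordinate.

\subsection{Baths whose heat capacity varies}

A particle with heat capacity $c(T)$ has canonical energy variance $cT^2$. The $p$-sphere with $p=1/c$ therefore reproduces both the temperature of the bath and the size of its fluctuations. The third cumulants differ by $T^4c'(T)$ per particle. If the observed part gives the bath an energy $y$, this difference changes the bath entropy by a cubic term of order $y^3/N^2$. Typically $y^2\approx kN/n$, which suggests an error of order $(k/n)^{3/2}N^{-1/2}$.

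This argument is only a guide, and second-order matching is not peculiar to power laws: it also underlies the Gaussian ensemble \cite{Hetherington}. What has to be proved is that the error bound holds uniformly in $k$, and that no other choice of index and cut-off gives a smaller order. We must also find what replaces it when $c'(T)=0$.

\section{Geometric derivation of power laws for general energies}

\subsection{Uniform distribution on an energy shell and its marginals}

Let $(X,m)$ be a $\sigma$-finite measure space and $\varphi:X\to\R$ a measurable one-particle energy. Put $H_k=\varphi(x_1)+\dots+\varphi(x_k)$. Fix $T=1/\beta>0$ and assume throughout:
\begin{itemize}
\item[(H1)] $Z(b)=\int e^{-b\varphi}\,dm$ is finite and positive for $b$ near $\beta$.
\item[(H2)] If the $x_i$ are independent with the BG law $\gamma=e^{-\beta\varphi}m/Z(\beta)$, then some $H_l$ has a bounded density.
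\end{itemize}
Let $u$ and $\sigma^2$ be the mean and variance of $\varphi$ under $\gamma$. The heat capacity $c=\sigma^2/T^2$ is analytic as a function of the temperature near $T$. Define
\[
r=\inf\{s\ge1:\ c^{(s)}(T)\ne0\}\in\{1,2,\dots,\infty\},\qquad
\eta_s=\frac{T^s\,c^{(s)}(T)}{(s+2)!\;c^{1+s/2}}.
\]
We write $N=n-k$, $\theta=k/n$, and
\begin{equation}\label{rho}
\rho_s=\begin{cases}\theta^{3/2}N^{-s/2},& s\text{ odd},\\ \theta^{2}N^{-s/2},& s\text{ even}.\end{cases}
\end{equation}
Note that $\theta N\ge\min(k,N)/2\ge1/2$. The norm $\|\cdot\|$ is the $L^1$ norm of densities, $g$ is the standard normal density, and $\He_j=(-1)^jg^{(j)}/g$ is the Hermite polynomial. Constants never depend on $n$ or $k$.

We treat together the microcanonical measure on the shell $\{H_n=nu\}$, labelled $\nu=0$, and the normalized restriction of $m^{\otimes n}$ to the ball $\{H_n\le nu\}$, labelled $\nu=1$. The $k$-particle marginal is the probability measure
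\[
\pi_{n,k}\propto\Omega_N(nu-H_k)\,m^{\otimes k}.
\]
For the ball, $\Omega_N(E)=m^{\otimes N}\{H_N\le E\}$. For the shell, $\Omega_N$ is the derivative of this function, which exists and is continuous for large $N$ by (H2).

Let $F_N$ be the density of $(H_N-Nu+\nu T\mathcal E)/(\sigma\sqrt N)$ under $\gamma^{\otimes N}$, where $\mathcal E$ is an independent standard exponential variable. The density of $H_N+\nu T\mathcal E$ is proportional to $e^{-\beta E}\Omega_N(E)$, so
\begin{equation}\label{pi}
\pi_{n,k}\propto F_N(z)\,\gamma^{\otimes k},\qquad z=\frac{ku-H_k}{\sigma\sqrt N}.
\end{equation}
Let $G_N$ be defined like $F_N$, but for energies having the gamma law with shape $c$ and scale $T$. With $M=Nc$,
\begin{equation}\label{G}
G_N(z)=G_N(0)\,\bigl(1+z/\sqrt M\bigr)_+^{M+\nu-1}e^{-\sqrt M z}.
\end{equation}

In the three lemmas below, $s$ is a fixed integer with $1\le s\le r$. Put $L=s+3$ and $I_N=[-\log N,\log N]$. A function of $z$ is called \emph{negligible} if it is $O(N^{-L}(1+|z|)^{-L})$ uniformly on $\R$.

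\begin{lemma}\label{lem:bath}
For large $N$ there is a smooth function $\psi_N$ on $I_N$ such that $F_N-G_Ne^{\psi_N}1_{I_N}$ is negligible and
\begin{equation}\label{psi}
\psi_N=N^{-s/2}\eta_s\He_{s+2}+N^{-(s+1)/2}V+N^{-(s+2)/2}U_N .
\end{equation}
Here $V$ is a fixed polynomial with the parity of $s+1$. The function $U_N$ and its first four derivatives are bounded by $C(1+|z|)^C$ on $I_N$.
\end{lemma}

\begin{proof}
Let $\kappa_l$ be the cumulants of $\varphi$ under $\gamma$, and let $\kappa_l^0=(l-1)!\,cT^l$ be those of the gamma law. Since $(\log Z)''(b)=c(1/b)/b^2$, for small $y$ we have
\begin{equation}\label{cumulants}
\sum_{l\ge2}(\kappa_l-\kappa_l^0)\frac{y^{l-2}}{(l-2)!}
=\frac{c\bigl(1/(\beta-y)\bigr)-c(T)}{(\beta-y)^2}
=\frac{T^{2s+2}c^{(s)}(T)}{s!}\,y^s+O(y^{s+1}).
\end{equation}
Thus $\kappa_l=\kappa_l^0$ for $2\le l\le s+1$, and $\kappa_{s+2}-\kappa^0_{s+2}=(s+2)!\,\sigma^{s+2}\eta_s$.

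Take first $\nu=0$. We use the local Edgeworth expansion \cite[Theorem 19.2]{BR}, which holds for i.i.d.\ summands that have all moments and satisfy (H2). It states that, for each integer $K\ge1$,
\begin{equation}\label{edge}
F_N(z)=g(z)R(N^{-1/2},z)+O\bigl(N^{-K}(1+|z|)^{-K}\bigr),\qquad
R(x,z)=1+\sum_{i=1}^{2K}x^iP_i(z).
\end{equation}
The polynomial $P_i$ has the parity of $i$. It equals $\kappa_{i+2}\He_{i+2}/((i+2)!\,\sigma^{i+2})$ plus terms that depend only on $\kappa_2,\dots,\kappa_{i+1}$. The same expansion holds for $G_N$ with a polynomial $R^0$. Hence
\begin{equation}\label{diff}
R(x,z)-R^0(x,z)=x^s\eta_s\He_{s+2}(z)+\text{higher powers of }x,
\end{equation}
and both $R$ and $R^0$ are invariant under $(x,z)\mapsto(-x,-z)$.

For $\nu=1$, each density $f$ is replaced by $\E f(z-x\mathcal E/\sqrt c)$ with $x=N^{-1/2}$. By Taylor's formula, this applies $\sum_{l\ge0}(-x/\sqrt c)^l\partial_z^l$ to $gR$ and $gR^0$, truncated at order $x^{2K}$. The remainder keeps its form, because $(1+|z-y|)^{-K}\le(1+|y|)^K(1+|z|)^{-K}$. So (\ref{edge}), (\ref{diff}) and the symmetry hold again, with new polynomials.

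Take $K=L$. For $z\in I_N$ and $0\le x\le N^{-1/2}$, both $R$ and $R^0$ lie in $[1/2,2]$ once $N$ is large. Every partial derivative of $\log(R/R^0)$ is therefore polynomially bounded in $z$ on this set. Let $\psi_N$ be $\log(R/R^0)$ at $x=N^{-1/2}$. Taylor's formula in $x$ and (\ref{diff}) give (\ref{psi}), and the symmetry gives the parity of $V$. By (\ref{edge}), $F_N-G_Ne^{\psi_N}$ is negligible on $I_N$. Outside $I_N$ the term $gR$ is itself negligible.
\end{proof}

Call a sequence of pairs $(n,k)$ \emph{regular} if $N\to\infty$, $\theta$ converges, and $k$ is either constant or tends to infinity. Every sequence with $N\to\infty$ has a regular subsequence. To prove a bound for all $k\ge1$ and all large $N$, it therefore suffices to prove it along a subsequence of each regular sequence.

Put $w=z/\sqrt\theta$. If $k\to\infty$, let $W$ be standard normal. If $k$ is constant, let $W$ have the law of $(ku-H_k)/(\sigma\sqrt k)$ under $\gamma^{\otimes k}$. In both cases $W$ has no atoms, by (H2).

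\begin{lemma}\label{lem:limit}
Along a regular sequence, the law of $w$ under $\pi_{n,k}$ converges to that of $W$, and each of its moments stays bounded. If $e_N$ is negligible, then
\begin{equation}\label{negl}
\frac{\int|e_N(z)|\,d\gamma^{\otimes k}}{\int F_N(z)\,d\gamma^{\otimes k}}=O(N^{-L})=o(\rho_s).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{edge}), $F_N\to g$ uniformly, and $F_N(z)\le C_K(1+|z|)^{-K}$ for every $K$. If $k$ is constant, then $w=\sqrt{n/N}\,(ku-H_k)/(\sigma\sqrt k)$, and the weight $F_N(z)$ in (\ref{pi}) tends boundedly to $g(0)$. Dominated convergence gives the claims.

If $k\to\infty$, write $F^0_k$ for $F_k$ with $\nu=0$. The density of $w$ under $\pi_{n,k}$ is proportional to
\[
F_N(\sqrt\theta\,w)\,F_k^0(-\sqrt{1-\theta}\,w).
\]
This product tends to $g(0)g(w)$. It is bounded by $C_K(1+|w|)^{-K}$, since one of $\theta$ and $1-\theta$ is at least $1/2$. This proves the statements about $w$. With $|e_N|$ in place of $F_N$, the product is $O(N^{-L}(1+|w|)^{-L})$ for the same reason, which gives the first equality in (\ref{negl}).

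In both cases the second equality follows from $\rho_s\ge(2N)^{-2}N^{-s/2}$.
\end{proof}

\subsection{Approximation by maximum Tsallis entropy distributions}

Let $\mathcal T_k$ be the set of probability measures whose density with respect to $m^{\otimes k}$ is proportional to
\[
(A+BH_k)_+^{a}\quad\text{or}\quad e^{BH_k},\qquad A,B,a\in\R .
\]
The power is read as zero where its base is not positive. The index is $q=1+1/a$, and $q=1$ for the exponentials. Thus $\mathcal T_k$ contains the laws with a cut-off, the heavy-tailed laws, and the BG laws at all temperatures.

We recall why, for $q>1$, a density $f\propto(E-H_k)_+^{1/(q-1)}$ maximizes the Tsallis entropy $(1-\int f^q)/(q-1)$ at fixed mean energy. If the density $h$ has the same mean energy as $f$, then convexity gives, for some $C>0$,
\[
\int h^q-\int f^q\ \ge\ q\int f^{q-1}(h-f)\ \ge\ C\int(E-H_k)(h-f)=0 .
\]

For $\lambda,\mu>0$, let $\tau_{\lambda,\mu}\in\mathcal T_k$ have density proportional to $e^{\ell_{\lambda,\mu}(z)}$, where
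\begin{equation}\label{ell}
\ell_{\lambda,\mu}(z)=\frac{\lambda^2}{\mu}\log\Bigl(1+\frac{\mu z}{\lambda}\Bigr)
=\lambda z-\frac{\mu z^2}{2}+\int_0^z\frac{\mu^2t^2}{\lambda+\mu t}\,dt
\end{equation}
for $z>-\lambda/\mu$, and $\ell_{\lambda,\mu}=-\infty$ otherwise. The power in (\ref{G}) corresponds to
\[
\lambda_0=(M+\nu-1)/\sqrt M,\qquad \mu_0=(M+\nu-1)/M .
\]
Call a sequence of pairs $(\lambda,\mu)$ \emph{admissible} if $|\lambda-\lambda_0|+|\mu-\mu_0|=O(N^{-1/2})$. Put $\Delta_{\lambda,\mu}=\ell_{\lambda,\mu}-\ell_{\lambda_0,\mu_0}$ on $I_N$.

For admissible pairs and $t\in I_N$, the derivatives of the integrand in (\ref{ell}) with respect to $\lambda$ and $\mu$ are $-\mu^2t^2/\lambda^2$ and $2\mu t^2/\lambda$, up to $O(|t|^3/N)$. Hence, for two admissible pairs and $z\in I_N$,
\begin{equation}\label{shift}
\ell_{\lambda+x,\mu+y}(z)-\ell_{\lambda,\mu}(z)=xz-\frac{yz^2}{2}+\frac{|x|+|y|}{\sqrt N}\bigl(b_Nz^3+O(z^4)\bigr),
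\end{equation}
where $b_N$ is bounded and does not depend on $z$.

\begin{lemma}\label{lem:linear}
Along a regular sequence, let $(\lambda,\mu)$ be admissible. Suppose that, for $z\in I_N$,
\[
\psi_N(z)-\psi_N(0)-\Delta_{\lambda,\mu}(z)=\rho_s\,h_N(w),\qquad |h_N(w)|\le C(1+|w|)^C .
\]
Then $\|\pi_{n,k}-\tau_{\lambda,\mu}\|=O(\rho_s)$. If moreover $h_N$ converges locally uniformly to a polynomial $h$, then
\[
\rho_s^{-1}\|\pi_{n,k}-\tau_{\lambda,\mu}\|\to\E\,|h(W)-\E h(W)|.
\]
\end{lemma}

\begin{proof}
Since $\sqrt Mz=\beta(ku-H_k)$, we have $\tau_{\lambda,\mu}\propto\widetilde G(z)\gamma^{\otimes k}$, where
\[
\widetilde G(z)=e^{\psi_N(0)}G_N(0)\exp\bigl(\ell_{\lambda,\mu}(z)-\sqrt Mz\bigr).
\]
The function $\ell_{\lambda,\mu}(z)-\sqrt Mz$ is concave and vanishes at $0$. By (\ref{ell}) it equals $-z^2/2+o(1)$ uniformly on $I_N$. It is therefore at most $-|z|(\log N)/4$ outside $I_N$, so $\widetilde G$ is negligible there. The same is true of $F_N$.

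On $I_N$ we have $\widetilde G=G_Ne^{\psi_N}e^{-\rho_sh_N}$, and $\rho_sh_N\to0$ uniformly by (\ref{psi}) and (\ref{shift}). Set $h_N=0$ for $z\notin I_N$. Lemma \ref{lem:bath} shows that $\widetilde G-F_Ne^{-\rho_sh_N}$ is negligible. By (\ref{negl}), $\tau_{\lambda,\mu}$ is then within $o(\rho_s)$ of the normalization of $e^{-\rho_sh_N}\pi_{n,k}$.

Now $e^{-\rho_sh_N}=1-\rho_sh_N+O(\rho_s^2h_N^2)$, and the moments of $w$ are bounded. Therefore
\[
\|\pi_{n,k}-\tau_{\lambda,\mu}\|=\rho_s\int\Bigl|h_N-\int h_N\,d\pi_{n,k}\Bigr|\,d\pi_{n,k}+o(\rho_s).
\]
Both claims follow from Lemma \ref{lem:limit}.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $\widehat\tau_{n,k}$ have density proportional to $(E_*-H_k)_+^{1/(q-1)}$, where
\begin{equation}\label{q}
q=\frac{(n-k)c+\nu}{(n-k)c+\nu-1},\qquad E_*=ku+(n-k)cT+\frac{T^2c'(T)}{2c}.
\end{equation}
There are $C$ and $N_0$ such that, for all $k\ge1$ and $n-k\ge N_0$,
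\[
\|\pi_{n,k}-\widehat\tau_{n,k}\|\le C\Bigl(\frac kn\Bigr)^{3/2}\frac1{\sqrt{n-k}} .
\]
\end{theorem}

\begin{proof}
Take $s=1$, which is allowed for every $r$. Put $\delta=Tc'/(2c)$, so that $E_*-H_k=T(M+\delta+\sqrt Mz)$ and $\delta/\sqrt M=3\eta_1N^{-1/2}$. Then $\widehat\tau_{n,k}=\tau_{\lambda,\mu}$ with
\[
\lambda=\frac{\lambda_0}{1+\delta/M}=\lambda_0-\frac{3\eta_1}{\sqrt N}+O(N^{-3/2}),\qquad
\mu=\frac{\mu_0}{(1+\delta/M)^2}=\mu_0+O(N^{-1}).
\]
In (\ref{psi}) we have $\He_3(z)=z^3-3z$, and $V$ is even. By (\ref{shift}), the linear terms of order $N^{-1/2}$ in $\psi_N$ and $\Delta_{\lambda,\mu}$ cancel. Hence, on $I_N$,
\[
|\psi_N(z)-\psi_N(0)-\Delta_{\lambda,\mu}(z)|\le C\Bigl(\frac{|z|^3}{N^{1/2}}+\frac{z^2}{N}+\frac{|z|}{N^{3/2}}\Bigr)(1+|z|)^C .
\]
Put $z=\sqrt\theta\,w$ and use $\theta N\ge1/2$. The right side is at most $C'\rho_1(1+|w|)^{C'}$, and Lemma \ref{lem:linear} applies.
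\end{proof}

For the shell with $c=1/p$, the index in (\ref{q}) is exactly (\ref{qVP}).

\subsection{The closest power law}

Let $\xi$ be standard normal, and define
\begin{gather*}
D_{n,k}=\inf_{\tau\in\mathcal T_k}\|\pi_{n,k}-\tau\|,\\
\Lambda_j(\theta)=\min_{x,y\in\R}\E\,\bigl|\He_j(\sqrt\theta\,\xi)-\E\,\He_j(\sqrt\theta\,\xi)-x\xi-y(\xi^2-1)\bigr| .
\end{gather*}

\begin{theorem}\label{thm:sharp}
The following statements hold for both the shell and the ball.
\begin{itemize}
\item[(i)] $r=\infty$ if and only if $m\{\varphi\le e\}=A(e-e_0)_+^{c}$ for some $A>0$ and $e_0\in\R$. In that case $\pi_{n,k}=\widehat\tau_{n,k}$.
\item[(ii)] If $r<\infty$, there are $C$ and $N_0$ such that, for all $k\ge1$ and $n-k\ge N_0$,
\[
C^{-1}\rho_r\le D_{n,k}\le C\rho_r ,
\]
with $\rho_r$ given by (\ref{rho}).
\item[(iii)] If $r<\infty$, and $k$ and $n-k$ tend to infinity in any manner, then
\[
D_{n,k}\sim|\eta_r|\,\Lambda_{r+2}(k/n)\,(n-k)^{-r/2}.
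\]
In particular, if $c'(T)\ne0$, then
\begin{equation}\label{const}
D_{n,k}\sim\frac{2\log2}{3\sqrt{2\pi}}\;\frac{T|c'(T)|}{c^{3/2}}\,\Bigl(\frac kn\Bigr)^{3/2}\frac1{\sqrt{n-k}} .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $r=\infty$, then $c$ is constant near $T$ by analyticity. By the first equality in (\ref{cumulants}), $\varphi$ has the moment generating function of a shifted gamma law with shape $c$ and scale $T$, so it has that law. Multiplying its density by $Z(\beta)e^{\beta e}$ gives the stated form of $m\{\varphi\le e\}$. Also $F_N=G_N$, so $\pi_{n,k}=\tau_{\lambda_0,\mu_0}=\widehat\tau_{n,k}$. Conversely, the stated form gives $Z(b)\propto e^{-be_0}b^{-c}$, whose heat capacity is constant.

For (ii) and (iii), take $s=r$ and work along a regular sequence. Let $d=3$ for odd $r$ and $d=4$ for even $r$. Write $\varepsilon=N^{-r/2}$ and $\rho=\rho_r=\varepsilon\theta^{d/2}$.

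\medskip\noindent\emph{Step 1: the osculating power law.}
Put $\lambda_*=\lambda_0+\psi_N'(0)$ and $\mu_*=\mu_0-\psi_N''(0)$. Both shifts are $O(\varepsilon)$, so the pair is admissible. Denote the corresponding objects by $\tau_*$, $\ell_*$ and $\Delta_*$.

Let $J$ be $\He_{r+2}$ with its terms of degree at most two removed. All powers of the same parity as $r+2$ occur in $\He_{r+2}$, so the lowest term of $J$ has degree exactly $d$. By (\ref{psi}), (\ref{shift}) and Taylor's formula at $0$,
\[
\psi_N(z)-\psi_N(0)-\Delta_*(z)=\varepsilon\eta_rJ(z)+\frac{\varepsilon}{\sqrt N}\Bigl(a_Nz^3+O\bigl(z^4(1+|z|)^C\bigr)\Bigr),
\]
with $a_N$ bounded. Dividing by $\rho$ gives
\begin{equation}\label{h}
h_N(w)=\eta_r\,\theta^{-d/2}J(\sqrt\theta\,w)+\frac{a_N\theta^{(3-d)/2}}{\sqrt N}\,w^3+O\Bigl(\frac{(1+|w|)^{C}}{\sqrt N}\Bigr).
\end{equation}
The coefficients of the first term are fixed multiples of non-negative powers of $\theta$, so they converge. Its coefficient of $w^d$ is a non-zero constant. The coefficient in the second term tends to zero if $d=3$. If $d=4$ it is $O((\theta N)^{-1/2})$, so it is bounded, and it tends to zero when $k\to\infty$.

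After passing to a subsequence, $h_N$ therefore converges locally uniformly to a polynomial $\Phi$ of degree at least three. Lemma \ref{lem:linear} gives $\|\pi_{n,k}-\tau_*\|=O(\rho)$.

\medskip\noindent\emph{Step 2: its neighbours.}
Let $(x_N,y_N)\to(x,y)$, and set
\begin{equation}\label{nbr}
\lambda=\lambda_*+\rho\,x_N/\sqrt\theta,\qquad \mu=\mu_*-2\rho\,y_N/\theta .
\end{equation}
This pair is admissible, because $\rho/\theta\le\varepsilon$. By (\ref{shift}),
\[
\ell_{\lambda,\mu}-\ell_*=\rho\Bigl(x_Nw+y_Nw^2+O\bigl(N^{-1/2}(1+|w|)^4\bigr)\Bigr).
\]
Lemma \ref{lem:linear} now gives
\[
\rho^{-1}\|\pi_{n,k}-\tau_{\lambda,\mu}\|\to Q(x,y):=\E\,\bigl|\Phi(W)-\E\Phi(W)-xW-y(W^2-1)\bigr|,
\]
where we used $\E W=0$ and $\E W^2=1$. The infimum of $Q$ is the $L^1$ distance to a finite-dimensional subspace, so it is attained. It is positive, since $W$ has no atoms and a polynomial of degree at least three has finitely many zeros. We obtain $\limsup D_{n,k}/\rho\le\min Q$.

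\medskip\noindent\emph{Step 3: every competitor is a neighbour.}
Let $\tau\in\mathcal T_k$ be any sequence with $\|\pi_{n,k}-\tau\|=O(\rho)$. We show that, eventually, $\tau$ has the form (\ref{nbr}) with $(x_N,y_N)$ bounded.

By Step 1, $\|\tau-\tau_*\|=O(\rho)$, and $w$ converges in law to $W$ under $\tau_*$. Fix four disjoint compact intervals, each of positive probability for $W$. On them the density of $\tau_*$ is positive, and the ratio of the densities of $\tau$ and $\tau_*$ is a function of $w$. By Markov's inequality, each interval contains a point where this ratio is $1+O(\rho)$. Call these points $w_1<w_2<w_3<w_4$.

The formula defining the density of $\tau$ is positive at $w_1$ and $w_4$, hence on $[w_1,w_4]$. Let $\ell(z)$ be its logarithm. Apply the mean value theorem on $[w_1,w_2]$ and on $[w_3,w_4]$. This gives points $z_1,z_2=O(\sqrt\theta)$ with $z_2-z_1\ge\sqrt\theta/C$ and
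\[
\ell'(z_i)-\ell_*'(z_i)=O(\rho/\sqrt\theta),\qquad i=1,2 .
\]
Since $\ell_*'(z_i)\sim\sqrt M$, it follows that $1/\ell'(z_i)-1/\ell_*'(z_i)=O(\rho/(N\sqrt\theta))$.

For every member of $\mathcal T_k$ with $\ell'\not\equiv0$, the function $1/\ell'$ is affine. In particular,
\[
1/\ell_*'(z)=1/\lambda_*+\mu_*z/\lambda_*^2 .
\]
So the intercepts of $1/\ell'$ and $1/\ell_*'$ differ by $O(\rho/(N\sqrt\theta))$, and their slopes differ by $O(\rho/(N\theta))$. As $\lambda_*\sim\sqrt M$ and $\mu_*\to1$, we may write $1/\ell'(z)=1/\lambda+\mu z/\lambda^2$ with
\[
\lambda-\lambda_*=O(\rho/\sqrt\theta),\qquad
\mu-\mu_*=O(\rho/\theta)+\mu_*\bigl(\lambda^2/\lambda_*^2-1\bigr)=O(\rho/\theta).
\]
The slope is not zero, so $\tau$ is a power and not an exponential. Its exponent is the reciprocal $\lambda^2/\mu$ of the slope. Its base vanishes at $z=-\lambda/\mu$ and is positive at $z_1>-\lambda/\mu$. Hence $\tau=\tau_{\lambda,\mu}$, as claimed.

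\medskip\noindent\emph{Step 4: the limit.}
Choose $\tau$ with $\|\pi_{n,k}-\tau\|\le D_{n,k}+\rho/N$. By Step 3, every subsequence has a further subsequence along which $(x_N,y_N)$ converges. Step 2 then gives $\liminf D_{n,k}/\rho\ge\min Q$. Thus $D_{n,k}/\rho\to\min Q\in(0,\infty)$, which proves (ii).

If $k\to\infty$, then $W$ is standard normal, and $\Phi$ is the limit of the first term in (\ref{h}). Replacing $\He_{r+2}$ by $J$ does not change $\Lambda_{r+2}$, and the distance to a subspace is continuous. Hence $|\eta_r|\theta^{-d/2}\Lambda_{r+2}(\theta)\to\min Q$, which proves the first formula of (iii).

It remains to compute $\Lambda_3$, by the classical sign test for best $L^1$ approximation. Let $b=\sqrt{2\log2}$, so that $g(b)=g(0)/2$. Let $S$ be the sign of $\xi^3-b^2\xi$. Since $S$ is odd in $\xi$, we have $\E S(\xi^2-1)=0$. Direct integration gives
\[
\E S\xi=2\bigl(2g(b)-g(0)\bigr)=0,\qquad
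\E S\xi^3=2\bigl(2(b^2+2)g(b)-2g(0)\bigr)=\frac{4\log2}{\sqrt{2\pi}} .
\]
Therefore $\E|\xi^3-x\xi-y(\xi^2-1)|\ge\E S\xi^3$, with equality at $(x,y)=(b^2,0)$. So $\Lambda_3(\theta)=4\theta^{3/2}\log2/\sqrt{2\pi}$, and (\ref{const}) follows.
\end{proof}

Since $\rho_r\ge(2N)^{-2}N^{-r/2}$, the theorem also gives a converse to the result of \cite{VP}, and this converse needs only one temperature.

\begin{conclusion}
Suppose that, at a single temperature and along a single sequence with $n-k\to\infty$, the distance $D_{n,k}$ decays faster than every power of $n-k$. Then $\varphi$ has the density of states of $|x|^p$ with $p=1/c$, up to a shift and a constant factor, and the marginals are exact power laws.
\end{conclusion}

To sum up, the accuracy for one particle, and for a fixed fraction of the system, is as follows.
\begin{itemize}
\item (A) The BG law gives $O(1/n)$ for $k=1$, and no convergence for $k/n\to\theta\in(0,1)$ \cite{DF88}.
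\item (B) If $c'(T)\ne0$, the best power law gives the exact orders $n^{-2}$ and $n^{-1/2}$. The explicit law (\ref{q}) attains both.
\item (C) If $2\le r<\infty$, the exact orders are $n^{-2-\lfloor r/2\rfloor}$ and $n^{-r/2}$.
\item (D) If $r=\infty$, the error is zero. This is the case of the $p$-sphere.
\end{itemize}
By analyticity, case (C) occurs only at isolated temperatures, such as a peak of the heat capacity.

\subsection{Applications}

Consider classical particles with $\varphi(x,P)=|P|^2/2+v(x)$, where the potential $v$ is arbitrary subject to (H1). The kinetic energy of two particles has a bounded density and is independent of the potential energy, so (H2) holds automatically. Thus any such ideal gas has power-law marginals to the accuracy of Theorem \ref{thm:explicit}, with $q$ fixed by its heat capacity.

For an explicit case, take the relativistic gas in the plane, $\varphi(P)=\sqrt{1+|P|^2}$ with $P\in\R^2$. Here $Z(\beta)=2\pi e^{-\beta}(1+\beta)/\beta^2$, so $c(T)=2-(1+T)^{-2}$ and $r=1$ at every temperature. Formula (\ref{const}) becomes
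\[
D_{n,k}\sim\frac{4\log2}{3\sqrt{2\pi}}\;\frac{T}{(2T^2+4T+1)^{3/2}}\,\Bigl(\frac kn\Bigr)^{3/2}\frac1{\sqrt{n-k}} .
\]
The prefactor vanishes as $T\to0$ and as $T\to\infty$. These are the two limits in which the kinetic energy becomes homogeneous.

Every finite value of $r$ occurs. On $X=(0,\infty)$, let $f(x)$ be $e^{-x}$ plus a small multiple of the $(r+2)$-th derivative of a non-negative smooth bump supported in $(1,2)$. The moments of $f$ agree with those of $e^{-x}$ up to order $r+1$, and differ at order $r+2$. Take $\varphi(x)=x$, $dm=e^xf(x)\,dx$ and $T=1$. By (\ref{cumulants}), the first non-vanishing derivative of $c$ has order $r$.

\section{The surface measure on the $p$-sphere}

The uniform law of \cite{VP} is the cone measure, which is the microcanonical measure of $\sum|x_i|^p$. For finite $p\ne1,2$ it differs from the normalized surface area. Naor and Romik \cite{NR} bounded the distance between the two by $C_p/\sqrt n$, and Naor \cite{Naor} determined how the constant depends on $p$. The resulting bound in \cite{NR} for the distance from the $k$-dimensional surface marginal to the BG law is $C_p(k/n+1/\sqrt n)$. Weak limits of fixed-dimensional marginals are now known for all curvature measures \cite{KMP}.

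Fix $1\le p<\infty$. Take $\varphi(x)=|x|^p$ on $\R$ with Lebesgue measure, $T=1$ and $\nu=0$, so that $u=1/p$. Let $\pi_n$ and $\omega_n$ be the cone and surface probability measures on $\{H_n=nu\}$, with marginals $\pi_{n,k}$ and $\omega_{n,k}$. Define $v_p\ge0$ by
\[
v_p^2=\frac{\Gamma(1/p)\,\Gamma(4-3/p)}{\Gamma(2-1/p)^2}-1-\frac{4(p-1)^2}{p}.
\]

\begin{theorem}\label{thm:surface}
There is a sequence $\delta_k\to0$, depending only on $p$, such that for all $1\le k<n$ both $\|\omega_{n,k}-\pi_{n,k}\|$ and $\inf_{\tau\in\mathcal T_k}\|\omega_{n,k}-\tau\|$ differ from
\[
\frac{v_p}{\sqrt{2\pi}}\,\frac{\sqrt k}{n}
\]
by at most $\delta_k\sqrt k/n$. The constant $v_p$ vanishes only for $p=1,2$. Moreover,
\[
\|\omega_{n,k}-\gamma^{\otimes k}\|\le C_p\,k/n .
\]
\end{theorem}

\begin{proof}
Put $t_i=|x_i|^p$ and $\alpha=2-2/p\in[0,2)$. Define
\[
\chi(t)=\frac{\Gamma(u)}{\Gamma(u+\alpha)}\,t^\alpha-1-\alpha\Bigl(\frac tu-1\Bigr),\qquad X_k=\sum_{i\le k}\chi(t_i).
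\]
Under $\gamma$, the variable $t$ has the gamma law with shape $u$ and scale $1$. Its moments give $\E\chi=0$ and $\E\chi^2=v_p^2$. The function $\chi$ vanishes identically only for $\alpha=0,1$, that is, for $p=1,2$.

Put $y=H_k/(ku)$ and $X_k'=\sum_{i\le k}\chi(t_i/y)$. Since $\sum_{i\le k}t_i/y=ku$, we have the identity
\begin{equation}\label{scale}
X_k=y^\alpha X_k'+k\,b(y),\qquad b(y)=y^\alpha-1-\alpha(y-1).
\end{equation}
Note that $|b(y)|\le C(y-1)^2$ for all $y\ge0$.

We use the representation of \cite{SZ,RR}: under $\gamma^{\otimes k}$, the vector $y^{-1/p}(x_1,\dots,x_k)$ has law $\pi_k$ and is independent of $y$. Under $\gamma^{\otimes k}$ we also have $\E(y-1)^4=O(k^{-2})$. So $k\,b(y)$ is bounded in $L^2$, while $\E y^\alpha$ and $\E y^{2\alpha}$ are bounded below. Taking first and second moments in (\ref{scale}), and applying the central limit theorem to $X_k$, we get
\begin{equation}\label{clt}
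\E X_k'=O(1),\qquad \E (X_k')^2=O(k),\qquad X_k'/\sqrt k\Rightarrow v_p\,\xi .
\end{equation}

Now work under $\pi_n$. By the same representation, the rescaled first $k$ coordinates, the rescaled last $N$ coordinates, and $H_k$ are independent. The first two have laws $\pi_k$ and $\pi_N$, and $H_k/(nu)$ has the beta law with parameters $ku$ and $Nu$. Hence $y$ and $\bar y=(nu-H_k)/(Nu)$ have mean one, and variances at most $1/(ku)$ and $1/(Nu)$ respectively. Apply (\ref{scale}) to both blocks:
\[
\E[X_n\mid x_1,\dots,x_k]=y^\alpha X_k'+k\,b(y)+\bar y^\alpha\,\E X_N'+N\,b(\bar y)=y^\alpha X_k'+O_{L^1}(1).
\]

By the co-area formula (see \cite{NR}), $d\omega_n/d\pi_n$ is proportional to $(\sum_i|x_i|^{2p-2})^{1/2}$, hence to $\sqrt{1+X_n/n}$. For $x\ge-1$ we have $|\sqrt{1+x}-1-x/2|\le x^2/2$. By (\ref{clt}) in dimension $n$, it follows that
\[
\sqrt{1+X_n/n}=1+\frac{X_n}{2n}+O_{L^1}(1/n),
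\]
and that this variable has mean $1+O(1/n)$. Normalizing and conditioning on $x_1,\dots,x_k$ gives
\begin{equation}\label{dens}
\frac{d\omega_{n,k}}{d\pi_{n,k}}=1+\frac{y^\alpha X_k'}{2n}+O_{L^1}(1/n).
\end{equation}

On $\{H_k<nu\}$, any $\tau\in\mathcal T_k$ has a density with respect to $\pi_{n,k}$ that depends only on $y$. Conditioning on $y$ in (\ref{dens}) gives the first inequality below, and $\pi_{n,k}\in\mathcal T_k$ gives the second:
\begin{align*}
\frac{\E y^\alpha}{2n}\inf_{a\in\R}\E|X_k'-a|-\frac Cn
&\le\inf_{\tau\in\mathcal T_k}\|\omega_{n,k}-\tau\|\\
&\le\|\omega_{n,k}-\pi_{n,k}\|\le\frac{\E y^\alpha}{2n}\,\E|X_k'|+\frac Cn .
\end{align*}
Here $\E y^\alpha=1+\E b(y)=1+O(1/k)$ uniformly in $n$, and the law of $X_k'$ does not depend on $n$. By (\ref{clt}), $X_k'/\sqrt k$ converges to $v_p\xi$ in the Wasserstein distance of order one. So both $k^{-1/2}\E|X_k'|$ and $k^{-1/2}\inf_a\E|X_k'-a|$ tend to $v_p\sqrt{2/\pi}$. This proves the first claim.

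For the last claim it now suffices to have the known bound $\|\pi_{n,k}-\gamma^{\otimes k}\|\le Ck/n$ \cite{RR}, which can be seen as follows. We may assume that $k\le n/2$ and that $n$ is large. By (\ref{edge}), $|F_N(z)-g(0)|\le C(z^2+1/N)$. Since $\int z^2\,d\gamma^{\otimes k}=k/N$, the bound follows from (\ref{pi}).
\end{proof}

When $1\ll k\ll n$ we have $\sqrt k/n=o(k/n)$. The asymptotic distance $\sqrt{2/(\pi e)}\,k/n$ to the BG law, found in \cite{RR} for the cone measure, therefore holds for the surface measure too. In particular, the rate $k/n$ cannot be improved.

\section{Conclusions}

The passage from the uniform law to the BG law through a power law does not require a homogeneous energy. Under (H1) and (H2), the power law whose index is that of the $p$-sphere with $p=1/c(T)$ improves on the BG rate, and it remains valid for macroscopic subsystems. The order of the best possible error is fixed by the first non-vanishing derivative of the heat capacity, and the error vanishes only for the density of states of a $p$-sphere. For the surface measure on the $p$-sphere with $p\ne1,2$, the best power law has error of order $\sqrt k/n$ for large $k$, against $k/n$ for the BG law. Interacting particles and discrete spectra are not covered by these results.

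\end{document}
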